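\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\Psh}{\mathcal P}
\newcommand{\BB}{\mathbb B}
\newcommand{\Cat}{\text{-}\mathrm{Cat}}
\newcommand{\Rt}{\mathrm{Rt}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}

\title{Delooping by enrichment and the number of products on $\V$-Cat}
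\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forcey showed that the categories enriched over a $k$-fold monoidal
category $\V$ form a $(k-1)$-fold monoidal $2$-category $\V\Cat$, and
proposed that the loss of one product is a categorical form of
delooping. The known evidence that a product must be lost concerns
structures on $\V\Cat$ that are built from those of $\V$. Our main
result is that $k-1$ is optimal for every $k$, with no such proviso:
there is a $k$-fold monoidal $\V$ for which $\V\Cat$, even as an
ordinary category, has no $k$-fold monoidal structure at all. The
proof goes through an answer to the delooping question. For closed
$\V$, the nerve of the $2$-category of nonempty $\V$-categories is a
delooping of the nerve of $\V$. This gives a converse to Forcey's
theorem: any $n$-fold monoidal structure on $\V\Cat$ makes the nerve
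of such a $\V$ an $(n+1)$-fold loop space. For general $\V$ the
delooping statement is false. It becomes true for every $\V$, after
group completion, once suitable empty hom-objects are allowed.
\end{abstract}

\section{Introduction}

One of the guiding ideas of higher category theory is that products on
a category behave like loop coordinates on a space. Balteanu,
Fiedorowicz, Schw\"anzl and Vogt \cite{BFSV} made this exact by
introducing $k$-fold monoidal categories, whose nerves have $k$-fold
loop spaces as their group completions. Fiedorowicz, Stelzer and Vogt
\cite{FSV} later showed that all $k$-fold loop spaces arise in this
way. Delooping a space uses up one loop coordinate, and Forcey
\cite{F1} found that enrichment has the same effect on products: if
$\V$ is $k$-fold monoidal, then $\V\Cat$ is $(k-1)$-fold monoidal. He
proposed to explain this by relating the group completion of the nerve
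of $\V$ to the loop space of the nerve of $\V\Cat$.

The construction has since been extended in several directions. Forcey
iterated it in \cite{F2}. Booker and Street \cite{BS} and Batanin and
Markl \cite{BM} treated two products with different units. Gepner and
Haugseng \cite{GH} showed that enrichment over an $E_k$-monoidal
$\infty$-category gives an $E_{k-1}$-monoidal one, and identified
monoidal $\infty$-categories with pointed connected enriched ones. All
of these results produce structure on $\V\Cat$. In the other
direction, Joyal and Street \cite{JS} observed that a braiding on $\V$
does not in general induce one on $\V\Cat$, and Forcey and Humes
\cite{FH} extended this to all the products on $\V\Cat$ whose
interchange is given by a braid. These negative results concern $k=2$,
and only structures assembled from the braiding of $\V$. We know of no
earlier result that excludes arbitrary structures, or that carries out
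Forcey's proposal.

The present paper does both. Theorem~\ref{sharp} shows that for every
$k$ there is a $k$-fold monoidal $\V$ such that $\V\Cat$ has no
$k$-fold monoidal structure, whatever its products and unit. It also
gives a homotopical converse to Forcey's theorem for closed $\V$.
Theorem~\ref{deloop} compares the nerves. The nerve of $\V\Cat$ itself
is contractible, because of the empty category. The nonempty
$\V$-categories deloop $\V$ when $\V$ is closed, but in general their
nerve is not even determined by the homotopy type of $\V$ and its
products. A slightly larger class, the rooted categories, deloops
every $\V$.

Section 2 reviews classifying spaces. Section 3 recalls $k$-fold
monoidal categories and defines rooted categories. Section 4 contains
the main construction, which replaces a grouplike $k$-fold monoidal
category by one that has enough internal homs and the same homotopy
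type. The theorems are stated, illustrated and proved in Section 5,
and Section 6 iterates the delooping.

Several ingredients are borrowed. The part of Theorem~\ref{deloop}
about rooted categories is a short step from the comparison of nerves
of bicategories in \cite{BC,CCG}, and a model for the loop space of a
$2$-category is given in \cite{dH}. The category $\V'$ of Section 4 is
a classifier for lax morphisms, and its splitting property is a form
of the factorization condition of \cite{FSV}. A convolution product
that preserves all weak equivalences appears, in the symmetric case,
in \cite{SS}. Our fibrant replacement is the enriched small object
argument \cite[Chapter 13]{Ri}, and the first half of
Lemma~\ref{chains} adapts a cylinder argument of Waldhausen \cite{Wa}.

\section{Review of enriched categories and classifying spaces}

Let $\V$ be a small monoidal category with unit $I$. We write $\V\Cat$
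for the $2$-category of small $\V$-categories, $\V$-functors and
$\V$-natural transformations \cite{Ke}, with composition in the order
$\A(y,z)\otimes\A(x,y)\to\A(x,z)$. The full sub-$2$-category of those
with at least one object is $\V\Cat^+$. The $\V$-category with one
object and hom-object $I$ is $\I$. Nerves of large categories are
formed in a larger universe, and equivalences of spaces are weak
homotopy equivalences.

\begin{definition}
For a $2$-category $\C$, let $\C_p$ be the category with the same
objects whose morphisms $A\to A'$ are the functors $[p]\to\C(A,A')$.
Thus $\C_0$ is the underlying category. The \emph{classifying space}
$B\C$ is the realization of $p\mapsto B\C_p$. A functor or $2$-functor
is a \emph{weak equivalence} if it induces an equivalence of
classifying spaces.
\end{definition}

This agrees with the realization of the Street--Duskin nerve
\cite{BC}. We use three standard facts \cite{Qu}. Natural and
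$2$-natural transformations induce homotopies, so a functor with an
adjoint is a weak equivalence. A levelwise equivalence of bisimplicial
sets, in either direction, realizes to an equivalence. A functor $F$
is a weak equivalence if all comma categories $F/d$ are contractible,
or if all $d/F$ are (Quillen's Theorem A).

For a $2$-functor $\Phi:\C^{\op}\to\mathrm{Cat}$, let $E(\C,\Phi)$ be
the realization of the simplicial space
\[
n\longmapsto\coprod_{A_0,\dots,A_n}
B\Phi(A_n)\times B\C(A_{n-1},A_n)\times\dots\times B\C(A_0,A_1).
\]
If $\Phi$ is representable, an extra degeneracy shows that
$E(\C,\Phi)$ is contractible.

\begin{lemma}\label{compare}
Let $\J$ be a sub-$2$-category of $\C$, with $B\J$ and $B\C$
connected. Suppose that $\Phi$ sends every $1$-cell to a weak
equivalence, and that $E(\J,\Phi)$ and $E(\C,\Phi)$ are contractible.
Then $\J\to\C$ is a weak equivalence.
\end{lemma}

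\begin{proof}
Dropping the factor $B\Phi(A_n)$ gives a map to a simplicial space
with realization $B\C$. Every point of $B\C(A,A')$ is joined by a path
to a $1$-cell, so it acts by an equivalence $B\Phi(A')\to B\Phi(A)$.
Hence the squares formed by this map and the simplicial operators are
homotopy cartesian. By \cite[Proposition 1.6]{Se},
$B\Phi(A)\to E(\C,\Phi)\to B\C$ is a homotopy fibre sequence. The same
holds for $\J$, with the same fibre when $A\in\J$. Now compare the
long exact sequences of homotopy groups.
\end{proof}

\section{$k$-fold monoidal categories}

\begin{definition}
A \emph{$k$-fold monoidal category} has monoidal structures
$\otimes_1,\dots,\otimes_k$ with a common unit $I$, and natural maps
\[
\eta^{ij}:(a\otimes_j b)\otimes_i(c\otimes_j d)\to
(a\otimes_i c)\otimes_j(b\otimes_i d)\qquad(i<j)
\]
satisfying the unit, associativity and hexagon conditions of
\cite[Section 3]{F1}. We allow coherent unit isomorphisms as well as
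associators, and call the structure \emph{strict} if these are
identities. For a \emph{$k$-fold monoidal $2$-category}, the products
are $2$-functors and the constraints are $2$-natural. We write
$\otimes$ for $\otimes_1$, and always enrich over $\otimes$.
\end{definition}

Strict $k$-fold monoidal categories are the algebras of an operad
$\M_k$. The objects of $\M_k(S)$ are the formal expressions in the
$k$ products that use each letter of the finite set $S$ once. For
$T\subset S$, let $w|T$ be obtained from $w$ by replacing the other
letters by the unit. We need the following results.

\begin{enumerate}
\item[(C)] $\M_k(S)$ is a poset, and $w\le w'$ if and only if
$w|T\le w'|T$ for all two-element subsets $T$. This is the coherence
theorem of \cite{BFSV}.
\item[(L)] The operad $B\M_k$ is equivalent to the little $k$-cubes
operad \cite{BFSV}. So a connected $B\M_k$-space is a $k$-fold loop
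space \cite{May}.
\item[(R)] Every algebra over the little $k$-cubes operad is
equivalent to the classifying space of a small $k$-fold monoidal
category \cite{FSV}.
\end{enumerate}

\begin{lemma}\label{strict}
Every $k$-fold monoidal category or $2$-category $\C$ is equivalent,
with its structure, to a strict one. If $B\C$ is connected, it is a
$k$-fold loop space.
\end{lemma}

\begin{proof}
The first statement is remarked on in \cite{BFSV}. Take as new objects
the formal expressions in objects of $\C$, with strictly associative
products and a common strict unit. Evaluate them by bracketing from
the left, and pull back the homs from $\C$. Mac Lane's coherence
theorem for $\otimes_i$ alone gives an isomorphism from the
$\otimes_i$-product of two values to the value of the formal product.
Transport the structure along these isomorphisms. By the same theorem,
the associators and unit isomorphisms become identities.

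If $\C$ is strict, then $p\mapsto\C_p$ is a simplicial $\M_k$-algebra.
So $B\C$ is a $B\M_k$-space, and (L) applies.
\end{proof}

We therefore take $\V$ to be strict whenever convenient. Forcey's
theorem \cite[Theorem 1]{F1} says that $\V\Cat$ is a $(k-1)$-fold
monoidal $2$-category with unit $\I$. Its $i$th product has pairs as
objects, and
\[
(\A\otimes^{(1)}_i\B)((x,y),(x',y'))=\A(x,x')\otimes_{i+1}\B(y,y').
\]
Composition uses $\eta^{1,i+1}$, and the interchanges use
$\eta^{i+1,j+1}$. This structure is strict if we take object sets to
be ordinals, multiplied lexicographically, which changes $\V\Cat$ only
by a $2$-equivalence.

Let $\BB\V$ be the bar construction of the monoid $(B\V,\otimes)$, the
realization of $n\mapsto(B\V)^n$. The \emph{group completion} of $B\V$
is $\Omega\BB\V$. We call $\V$ \emph{grouplike} if $\pi_0B\V$ is a
group, and in that case $B\V\simeq\Omega\BB\V$ \cite{Se}.

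\begin{definition}
Let $\V_\varnothing$ be obtained from $\V$ by adjoining a new initial
object $\varnothing$, absorbing for every product, which receives no
morphisms from $\V$. It is again $k$-fold monoidal. The objects of a
$\V_\varnothing$-category $\A$ are preordered by putting $x\le y$ when
$\A(x,y)\ne\varnothing$. We call $\A$ \emph{rooted} if it has an
object $r$ with $r\le x$ for all $x$. The rooted categories span a
full sub-$2$-category $\Rt(\V)$ of $\V_\varnothing\Cat$.
\end{definition}

The preorder of a product is the product of the preorders. So
$\Rt(\V)$ is $(k-1)$-fold monoidal, and it contains $\V\Cat^+$ as a
full sub-$2$-category closed under the products.

Finally we record how $\otimes_2,\dots,\otimes_k$ act on $\BB\V$. Let
$L_n$ be the category of $\V_\varnothing$-categories whose preordered
set of objects is $[n]$, with the functors that are the identity on
objects. For a $\V_\varnothing$-category $\A$ and a monotone map $a$
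from $[n]$ to its objects, define $a^*\A\in L_n$ by
\[
(a^*\A)(s,t)=\A(a_s,a_t)\qquad(s\le t).
\]
This makes $L_\bullet$ a simplicial category, the categorical
geometric nerve of \cite{CCG}. Restricting Forcey's products along the
diagonal of $[n]$ makes it a simplicial $\M_{k-1}$-algebra, whose
products are $\otimes_2,\dots,\otimes_k$ applied to each hom-object.
The functor $L_n\to\V^n$ which records the hom-objects from $s-1$ to
$s$ has a left adjoint. It sends $(v_1,\dots,v_n)$ to the category
whose hom-object from $s$ to $t$ is $v_t\otimes\dots\otimes v_{s+1}$.
These left adjoints form a simplicial map out of the bar construction.
Hence
\begin{equation}\label{bar}
\BB\V\simeq|BL_\bullet|,
\end{equation}
and we use this model to regard $\BB\V$ as a $B\M_{k-1}$-space.

\section{Nearly closed $k$-fold monoidal categories}

\begin{definition}
A \emph{module} $M$ over a rooted category $\A$ consists of objects
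$M(x)$ of $\V$, and associative and unital actions
$\A(x,y)\otimes M(x)\to M(y)$ for $x\le y$. Modules and the maps
commuting with the actions form a category $\Mod(\A)$. Restriction
makes $\Mod$ a $2$-functor $\Rt(\V)^{\op}\to\mathrm{Cat}$.
\end{definition}

\begin{lemma}\label{modules}
If $\V$ is grouplike, every evaluation $\ev_x:\Mod(\A)\to\V$ is a weak
equivalence. Hence $\Mod$ sends every $1$-cell to a weak equivalence.
\end{lemma}

\begin{proof}
If $r$ is a root, then $\ev_r$ has the left adjoint
$v\mapsto\A(r,-)\otimes v$, which is therefore a weak equivalence. Its
composite with $\ev_x$ is $\A(r,x)\otimes-$, a weak equivalence
because $\V$ is grouplike. So $\ev_x$ is one too. The last statement
follows from $\ev_x\circ F^*=\ev_{Fx}$.
\end{proof}

\begin{definition}
A monoidal category $\V$ is \emph{nearly closed} if it is grouplike
and has a full subcategory $\V_f$ such that:
\begin{enumerate}
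\item for $P,Q\in\V_f$, the functor $\V(-\otimes P,Q)$ is represented
by an object $[P,Q]$ of $\V$;
\item for every rooted $\A$, the inclusion into $\Mod(\A)$ of the full
subcategory $\Mod_f(\A)$ of modules with values in $\V_f$ is a weak
equivalence.
\end{enumerate}
\end{definition}

If $\V$ is \emph{closed}, meaning that every $-\otimes P$ has a right
adjoint, then it is nearly closed with $\V_f=\V$. Indeed, the map
$[v,I]\otimes v\to I$ gives every element of $\pi_0B\V$ a left
inverse.

For nearly closed $\V$, let $\U$ be the $\V$-category whose objects
are those of $\V_f$, with $\U(P,Q)=[P,Q]$. Transposing the actions
gives a $2$-natural isomorphism
\begin{equation}\label{rep}
\Mod_f(\A)\cong\Rt(\V)(\A,\U).
\end{equation}
By Lemma~\ref{modules} these categories are nonempty. So $\U$ is
nonempty, and every rooted category has a functor to $\U$.

\begin{proposition}\label{replace}
For every small grouplike $k$-fold monoidal category $\V$ there are
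strong $k$-fold monoidal weak equivalences of small categories
$\V\leftarrow\V'\to\V^\sharp$ with $\V^\sharp$ nearly closed.
\end{proposition}

\begin{proof}
Presheaf categories are closed, but they are contractible. We will
keep only the presheaves whose category of elements is contractible.
These need not be closed under convolution, so we first modify $\V$.

\medskip\noindent\emph{Step 1: the category $\V'$.}
An object of $\V'$ is a formal expression $z=(w;(v_s)_{s\in S})$ in
objects $v_s$ of $\V$. Here $S$ is the set of positions, numbered from
left to right, and $w\in\M_k(S)$. Write $\epsilon(z)$ for its value in
$\V$, and $z|T$ for its restriction to $T\subset S$.

Given $z$ and $z'=(w';(v'_u)_{u\in S'})$, call $\phi:S\to S'$
\emph{admissible} if
\[
w|\{s,t\}\le w'|\{\phi s,\phi t\}\qquad
\text{whenever }\phi s\ne\phi t,
\]
the two pairs being identified by $\phi$. Admissible functions
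compose. By (C), $\phi$ is admissible exactly when there is an arrow
$c_\phi$ from $w$ to the expression obtained by substituting
$w|\phi^{-1}u$ for each letter $u$ of $w'$. A morphism $z\to z'$ is an
admissible $\phi$ together with morphisms
$g_u:\epsilon(z|\phi^{-1}u)\to v'_u$ in $\V$. Put
$\epsilon(\phi,g)=w'(g)\circ c_\phi$. For $T\subset S'$ there is an
evident restriction $(\phi,g)|T:z|\phi^{-1}T\to z'|T$. Define
composition by
\[
(\psi,h)\circ(\phi,g)=
\bigl(\psi\phi,\ (h_t\circ\epsilon((\phi,g)|\psi^{-1}t))_t\bigr).
\]
Restriction preserves composition by definition. So does $\epsilon$,
by the naturality of $c_\psi$ and the uniqueness of arrows in
$\M_k(S)$. These two facts give associativity.

The products on $\V'$ are the formal products of expressions and the
disjoint unions of morphisms, and the unit is the empty expression.
The interchanges are the evident bijections of positions, with all
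$g_u$ identities. They are natural because they restrict to identities
on each of their four arguments. They satisfy the axioms because
morphisms of this form are determined by their bijections. The functor
$\epsilon:\V'\to\V$ is strict $k$-fold monoidal. It has a right
adjoint, given by the one-letter expressions, so it is a weak
equivalence. In particular $\V'$ is grouplike.

Let $D_i(z)$ be the set of $T\subset S$ for which
$w\le(w|T)\otimes_i(w|T^c)$. Sorting the letters of $z$ by the factor
to which they are sent gives a bijection, natural in $a$ and $b$,
\begin{equation}\label{split}
\V'(z,a\otimes_i b)\cong
\coprod_{T\in D_i(z)}\V'(z|T,a)\times\V'(z|T^c,b).
\end{equation}

\medskip\noindent\emph{Step 2: convolution.}
Let $\Psh$ be the category of presheaves on $\V'\times\Delta$, that
is, simplicial presheaves on $\V'$. Let $y:\V'\to\Psh$ send $z$ to the
presheaf represented by $(z,[0])$. Extend each $\otimes_i$ to $\Psh$
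by Day convolution \cite{Day} in each simplicial degree. A natural
transformation between functors of set-valued presheaves that are
cocontinuous in each variable is determined by, and extends from, its
restriction to representables. So the interchanges and their axioms
extend as well. Thus $\Psh$ is $k$-fold monoidal, $y$ is strong
$k$-fold monoidal, and each $-\otimes P$ has a right adjoint $[P,-]$.
By \eqref{split} and the Yoneda lemma,
\begin{equation}\label{day}
(P\otimes_iQ)(z)\cong\coprod_{T\in D_i(z)}P(z|T)\times Q(z|T^c).
\end{equation}

Let $\el(P)$ be the category of elements of $P$ over
$\V'\times\Delta$. Call $P$ \emph{contractible} if $B\el(P)$ is. We
claim that there is a natural chain of equivalences
\begin{equation}\label{kunneth}
B\el(P\otimes_iQ)\simeq B\el(P)\times B\el(Q).
\end{equation}
Let $X$ be the category of elements of the presheaf
$(a,b,[n])\mapsto P(a)_n\times Q(b)_n$ on
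$\V'\times\V'\times\Delta$. There is a functor
$X\to\el(P\otimes_iQ)$ sending $(a,b,[n],p,q)$ to the element
$p\otimes_iq$ over $(a\otimes_ib,[n])$. By \eqref{split} and
\eqref{day} it has a left adjoint, which sends the element $(T,p,q)$
over $(z,[n])$ to $(z|T,z|T^c,[n],p,q)$. There is also an evident
functor $X\to\el(P)\times\el(Q)$. Its comma category over a pair of
elements lying over $(a,[n])$ and $(b,[m])$ is the product of $\V'/a$,
$\V'/b$ and the category of simplices of $\Delta^n\times\Delta^m$.
This is contractible, so Theorem A proves the claim.

\medskip\noindent\emph{Step 3: internal homs.}
Since $\V'\times\Delta$ is a local test category, $\Psh$ has a
cofibrantly generated model structure in which the cofibrations are
the monomorphisms and the weak equivalences are the maps inducing
equivalences on $B\el$ \cite[Corollaire 4.2.18]{Ci}. All objects are
cofibrant. Representables are contractible, and every map between
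contractible presheaves is a weak equivalence.

By \eqref{day}, the pushout product for $\otimes$ of two monomorphisms
is at each object a sum of pushout products of injections of sets, so
it is a monomorphism. By \eqref{kunneth}, $\otimes$ preserves weak
equivalences in each variable. By two-out-of-three, the pushout
product is then a weak equivalence if either factor is. So
$(\Psh,\otimes)$ is a monoidal model category \cite[Chapter 4]{Ho}.

A contractible $P$ receives a map, necessarily a weak equivalence,
from some $y(z)$. As $\V'$ is grouplike, there is a $z'$ such that
$z\otimes z'$ and $z'\otimes z$ are joined to the unit by zigzags, and
$y$ sends these to zigzags of weak equivalences. So $P$ is invertible
in the homotopy category, and $-\otimes P$ is a left Quillen
equivalence. For fibrant $Q$, the counit $[P,Q]\otimes P\to Q$ is
therefore a weak equivalence. By \eqref{kunneth},
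\begin{equation}\label{hom}
[P,Q]\text{ is contractible if $P$ and $Q$ are contractible and $Q$ is
fibrant.}
\end{equation}

\medskip\noindent\emph{Step 4: fibrant replacement of modules.}
Let $X_j\to Y_j$ be generating trivial cofibrations. Define $R_1P$ as
the pushout of
\[
P\longleftarrow\coprod_j[X_j,P]\otimes X_j
\longrightarrow\coprod_j[X_j,P]\otimes Y_j .
\]
Then $P\to R_1P$ is a trivial cofibration. A map $X_j\to P$
corresponds to a map from the unit to $[X_j,P]$, so it extends to
$Y_j\to R_1P$. Iterate $R_1$ up to a regular cardinal $\kappa$ for
which all $X_j$ are $\kappa$-presentable. This gives a natural trivial
cofibration $P\to RP$ with $RP$ fibrant.

Suppose that $M$ is a module with values in $\Psh$. Then so are
$[X,M(-)]$ and $M(-)\otimes X$ for every presheaf $X$, and evaluation
is a map of modules. Limits and colimits of modules are computed
objectwise. Hence $x\mapsto R(M(x))$ is a module $RM$, and $M\to RM$
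is a map of modules, natural in $M$.

\medskip\noindent\emph{Step 5: the category $\V^\sharp$.}
Choose a cardinal $\lambda$ such that the presheaves with fewer than
$\lambda$ elements include the representables and are closed under
finite limits, the $\otimes_i$, $[-,-]$ and $R$. For instance, take
the supremum of an increasing sequence of large enough cardinals, each
bounding the results of these operations on presheaves bounded by its
predecessor. Let $\V^\sharp$ be the full subcategory of contractible
presheaves with fewer than $\lambda$ elements, replaced by an
equivalent small category. By \eqref{kunneth} it is $k$-fold monoidal.

The comma category of the Yoneda embedding
$\V'\times\Delta\to\V^\sharp$ over $P$ is $\el(P)$. So this embedding
is a weak equivalence by Theorem A. Since $\Delta$ is contractible,
$y:\V'\to\V^\sharp$ is a weak equivalence too, and $\V^\sharp$ is
grouplike. Let $\V^\sharp_f$ consist of the fibrant objects. The first
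condition for being nearly closed is \eqref{hom}. The second holds
because $M\mapsto RM$ is a homotopy inverse to the inclusion of
$\Mod_f(\A)$ in $\Mod(\A)$.
\end{proof}

The next lemma will let us ignore the $2$-cells of $\V^\sharp\Cat$.

\begin{lemma}\label{chains}
Let $\W=\V^\sharp$. For $\A\in\Rt(\W)$, let $\Psi(\A)$ be the
subcategory of $\Mod_f(\A)$ with all its objects, whose morphisms are
the objectwise fibrations. Then $\Psi(\A)\to\Mod_f(\A)$ is a weak
equivalence. For each $p$, the functor on $\Rt(\W)_0$ sending $\A$ to
the set of $p$-simplices of the nerve of $\Psi(\A)$ is represented by
a nonempty $\W$-category $\U_p$.
\end{lemma}

\begin{proof}
By Theorem A, for the first claim it is enough to show that
$M/\Psi(\A)$ is contractible for $M\in\Mod_f(\A)$. Its objects are
maps $u:M\to N$, and its morphisms are objectwise fibrations under
$M$. The product $\Gamma$ of the unit presheaf with $\Delta^1$ is a
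cylinder on the unit, so $N^\Gamma=[\Gamma,N(-)]$ is a module which is
objectwise a path object for $N$. Form $\Pi(u)=M\times_NN^\Gamma$
using one end of the cylinder, and place it under $M$ by constant
paths. The projection $\Pi(u)\to M$ is an objectwise trivial
fibration, so $\Pi(u)\in\Mod_f(\A)$. The other end gives an objectwise
fibration $\Pi(u)\to N$. If $q:N\to N'$ is an objectwise fibration, so
is $\Pi(u)\to\Pi(qu)$, being a pullback of
$N^\Gamma\to N\times_{N'}N'^{\,\Gamma}$. Thus $\Pi$ is an endofunctor
of $M/\Psi(\A)$, with natural transformations to the identity and to
the constant functor at $1_M$. This proves the claim.

The objects of $\U_p$ are the chains $P_0\to\dots\to P_p$ of
fibrations in $\W_f$. Its hom-objects are
\[
[P_0,Q_0]\times_{[P_0,Q_1]}[P_1,Q_1]\times_{[P_1,Q_2]}\cdots
\times_{[P_{p-1},Q_p]}[P_p,Q_p].
\]
Maps from $Z$ into this presheaf are maps of chains
$Z\otimes P_\bullet\to Q_\bullet$, which gives both the composition
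and the required universal property. Each $Q_i\to Q_{i+1}$ is a
trivial fibration, hence so is $[P_i,Q_i]\to[P_i,Q_{i+1}]$. The
projection of the hom-object to $[P_p,Q_p]$ is a composite of
pullbacks of these maps. So the hom-object is contractible by
\eqref{hom}, and lies in $\W$.
\end{proof}

\section{The products and the nerve of $\V$-Cat}

In the first theorem, the structures considered on $\V\Cat$ are not
assumed to bear any relation to the products or the unit of $\V$.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(a)] For every $k\ge1$ there is a small $k$-fold monoidal
category $\V$ such that $\V\Cat$ admits no $k$-fold monoidal
structure, either as a $2$-category or as an ordinary category. The
same holds for $\V\Cat^+$.
\item[(b)] Let $\V$ be a small monoidal category which is closed, or
nearly closed. If the $2$-category $\V\Cat$ admits an $n$-fold
monoidal structure, $n\ge1$, then $\BB\V$ is an $n$-fold loop space,
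and so $B\V$ is an $(n+1)$-fold loop space.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{deloop}
Let $\V$ be a small $k$-fold monoidal category, $k\ge1$.
\begin{enumerate}
\item[(a)] $B\Rt(\V)$ and $\BB\V$ are equivalent as
$B\M_{k-1}$-spaces. In particular, $\Omega B\Rt(\V)$ is the group
completion of $B\V$.
\item[(b)] If $\V$ is closed, or nearly closed, the inclusion
$\V\Cat^+\to\Rt(\V)$ is a weak equivalence. Hence
$\Omega B(\V\Cat^+)\simeq B\V$.
\item[(c)] There is always a strict $k$-fold monoidal weak equivalence
$\V^\flat\to\V$ with $B(\V^\flat\Cat^+)$ contractible. If $\V$ is
grouplike, then on the other hand $B(\V^\sharp\Cat^+)\simeq\BB\V$.
\end{enumerate}
\end{theorem}

By (c), the hypothesis in (b) cannot be dropped, even for connected
$\V$. For the first two values of $k$, Theorem~\ref{sharp}(b) already
gives finite examples where a product is lost.

\begin{example}
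Take $k=1$, and let $\V$ be a nonabelian group $G$, viewed as a
discrete monoidal category. It is closed, and $\BB\V=K(G,1)$ is not a
loop space. So the $2$-category $\V\Cat$ has no monoidal structure.
\end{example}

\begin{example}
Take $k=2$. Let $\V$ be the groupoid with objects $0,1\in\mathbb Z/2$,
each with automorphism group $\{\pm1,\pm\sqrt{-1}\}$. The product is
addition, and the only nontrivial associator is $\alpha_{111}=-1$.
This is braided, with $c_{11}=\sqrt{-1}$, and it is closed because
its objects are invertible. The hexagon forces $c_{11}^2=-1$ for every
braiding, so $\V$ admits no symmetry. If the $2$-category $\V\Cat$
were $2$-fold monoidal, then $\BB\V$ would be a double loop space. The
fundamental groupoid of $\Omega\BB\V$, which is $\V$ as a monoidal
groupoid, would be that of a triple loop space, and would admit a
symmetry. So $\V\Cat$ has no braided structure at all, whether or not
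it comes from the braiding of $\V$.
\end{example}

Such examples cannot work for larger $k$, since a $3$-fold monoidal
groupoid is equivalent to a symmetric one \cite{JS}. This is why we
need Proposition~\ref{replace}.

\begin{proof}[Proof of Theorem \ref{deloop}]
(a) Write $\Rt=\Rt(\V)$. We first remove the $2$-cells. For rooted
$\A$, let $\A[p]$ have objects $(x,s)$ with $x\in\A$ and $s\in[p]$.
Its hom-object from $(x,s)$ to $(x',t)$ is $\A(x,x')$ if $s\le t$, and
$\varnothing$ otherwise. It is rooted. A functor $H:\A[p]\to\B$ gives
functors $F_s=H(-,s)$, and the images of the identity elements of $\A$
give a chain of natural transformations
$F_0\Rightarrow\dots\Rightarrow F_p$. Conversely, such a chain
determines $H$: on the hom-object from $(x,s)$ to $(x',t)$, take
either side of the naturality condition for $F_s\Rightarrow F_t$. So
$\A\mapsto\A[p]$ is left adjoint to the inclusion $\Rt_0\to\Rt_p$.
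These inclusions form a simplicial map, so $B\Rt_0\to B\Rt$ is an
equivalence.

Now let $K_n$ be the category of pairs $(\A,a)$, where $\A$ is rooted
and $a$ is a monotone map from $[n]$ to its objects. A morphism
$(\A,a)\to(\B,b)$ is a functor $F$ with $Fa=b$. We have maps of
simplicial categories
\[
\Rt_0\longleftarrow K_\bullet\longrightarrow L_\bullet,
\]
with $\Rt_0$ constant, sending $(\A,a)$ to $\A$ and to $a^*\A$. The
right map is in each degree right adjoint to $\A\mapsto(\A,1_{[n]})$,
so it realizes to an equivalence. For the left map, take nerves and
fix a $q$-simplex $\A_0\to\dots\to\A_q$ of the nerve of $\Rt_0$. The
simplicial set lying over it is the nerve of the preorder of $\A_0$,
which is contractible because $\A_0$ is rooted. So the left map also
realizes to an equivalence.

Give $K_n$ the products
$(\A,a)\otimes_i(\B,b)=(\A\otimes_i^{(1)}\B,(a,b))$. Then both maps,
and the inclusions $\Rt_0\to\Rt_p$, are strict $(k-1)$-fold monoidal.
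We obtain equivalences of $B\M_{k-1}$-spaces
\[
B\Rt\longleftarrow B\Rt_0\longleftarrow|BK_\bullet|
\longrightarrow|BL_\bullet| ,
\]
and \eqref{bar} completes the proof of (a).

(b) We prove a little more. For a nonempty $\V$-category $\E$, let
$\J(\E)$ be the full sub-$2$-category of $\V\Cat^+$ on the categories
that receive a functor from $\E$. Thus $\J(\I)=\V\Cat^+$. We claim
that
\begin{equation}\label{cosieve}
\J(\E)\to\Rt(\V)\text{ is a weak equivalence for every nonempty }\E.
\end{equation}
Every rooted category maps to $\U$. So $\U\in\J(\E)$, and both
classifying spaces are connected. The $2$-functor $\Mod_f$ sends
$1$-cells to weak equivalences, by Lemma~\ref{modules} and the
definition of nearly closed. By \eqref{rep} it is represented by $\U$
on both $2$-categories. Lemma~\ref{compare} gives the claim.

(c) The statement about $\V^\sharp$ follows from (a), (b) and
Proposition~\ref{replace}. To define $\V^\flat$, regard the poset
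$\mathbb N$ as $k$-fold monoidal with every product equal to addition.
Let $\V^\flat\subset\V\times\mathbb N$ have the objects $(I,0)$ and
$(v,n)$ with $n\ge1$, and all morphisms between them except the
nonidentity endomorphisms of $(I,0)$. This is a $k$-fold monoidal
subcategory. The projection to $\V$ has the section $v\mapsto(v,1)$.
The natural maps $(v,n)\to(v,n+1)\leftarrow(v,1)$ show that the
section is a homotopy inverse.

In a $\V^\flat$-category, let $d(x,x')$ be the second coordinate of
the hom-object. Composition gives $2d(x,x)\le d(x,x)$, and then
$d(x',x)+d(x,x')\le d(x,x)=0$. So every hom-object is $(I,0)$ and
every structure map is an identity. Thus $\I$ is a terminal object of
the $2$-category $\V^\flat\Cat^+$, whose classifying space is
therefore contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(b) Let $\boxtimes_1,\dots,\boxtimes_n$ be the given products, with
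unit $\E$. Suppose first that $\E$ is nonempty. If $\A$ and $\B$
receive functors from $\E\cong\E\boxtimes_i\E$, then so does
$\A\boxtimes_i\B$. Hence $\J(\E)$ is an $n$-fold monoidal
$2$-category. By \eqref{cosieve} and Theorem~\ref{deloop}(a), its
classifying space is equivalent to the connected space $\BB\V$. By
Lemma~\ref{strict}, this is an $n$-fold loop space.

If $\E$ is empty, it is an initial object of the $2$-category
$\V\Cat$. For nonempty $\A$ we then have $2$-natural maps of nonempty
categories
\[
\A\cong\A\boxtimes_1\E\longrightarrow\A\boxtimes_1\I
\longleftarrow\E\boxtimes_1\I\cong\I .
\]
So $\BB\V\simeq B(\V\Cat^+)$ is contractible, and is again an $n$-fold
loop space.

(a) We first exhibit a $k$-fold loop space that is not equivalent to
any $(k+1)$-fold loop space. Put $d=2^{k+3}-1$. The Whitehead square
$\omega=[\iota_d,\iota_d]\in\pi_{2d-1}(S^d)$ is nonzero, since
$d\ne1,3,7$ \cite{Ad}. Like every Whitehead product, it has
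$\Sigma\omega=0$. By the Hurwitz--Radon construction, $S^d$ has at
least $k$ independent vector fields, and James \cite{Ja} showed that
$\omega$ is then a $k$-fold suspension. Write $\omega=\Sigma^k\beta$
with $\beta\in\pi_{2d-1-k}(S^{d-k})$.

Let $X=\Omega^kS^d$, which is simply connected, and let
$e:S^{d-k}\to X$ be adjoint to the identity of $S^d$. Then
$e\circ\beta$ is adjoint to $\pm\omega$, so it is nonzero. If
$X\simeq\Omega^{k+1}Y$, the adjoint of $e\circ\beta$ as a map to $Y$
would factor through $\Sigma^{k+1}\beta=0$. So there is no such $Y$.

By (R) there is a $k$-fold monoidal category $\mathcal G$ with
$B\mathcal G\simeq X$. It is connected, hence grouplike. Let
$\V=\mathcal G^\sharp$, so that $\Omega\BB\V\simeq B\V\simeq X$. Then
$\BB\V$ is not a $k$-fold loop space, and (b) already excludes a
$k$-fold monoidal structure on the $2$-category $\V\Cat$.

For the ordinary category, we show that $\J(\E)_0\to\Rt(\V)_0$ is a
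weak equivalence for every nonempty $\E$. Apply Lemma~\ref{compare} to
the functor $\Psi$. By Lemmas~\ref{modules} and \ref{chains}, it sends
all morphisms to weak equivalences. Since $\Psi(\E)$ is nonempty,
$\E$ maps to every $\U_p$, so all $\U_p$ lie in $\J(\E)$. Let $\C$ be
either $\J(\E)_0$ or $\Rt(\V)_0$. It is connected, because every
object maps to $\U_0$. Moreover $E(\C,\Psi)$ is the realization of
\[
p\longmapsto E\bigl(\C,\C(-,\U_p)\bigr),
\]
and each of these spaces is contractible. So Lemma~\ref{compare}
applies. With the proof of Theorem~\ref{deloop}(a), it gives
$B\J(\E)_0\simeq\BB\V$.

The proof of (b) can now be repeated with $\J(\E)_0$ in place of
$\J(\E)$. It shows that a $k$-fold monoidal structure on
$(\V\Cat)_0$ or on $(\V\Cat^+)_0$ would make $\BB\V$ a $k$-fold loop
space, a contradiction. Finally, a structure on either $2$-category
restricts to one on its underlying category.
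\end{proof}

\section{Further questions}

Rooted enrichment can be repeated until the products run out. Put
$\V^{(0)}=\V$. For $1\le n\le k$, let $\V^{(n)}$ be the full
subcategory of $\Rt(\V^{(n-1)})_0$ on the categories with finitely
many objects. Its objects can be viewed as
$\V_\varnothing$-$n$-categories in the sense of \cite{F2}.

\begin{corollary}
For $1\le n\le k$, the category $\V^{(n)}$ is $(k-n)$-fold monoidal,
and $\Omega^nB\V^{(n)}$ is the group completion of $B\V$. If $\V$ is
the category constructed for Theorem~\ref{sharp}(a), then $\V^{(n)}$
admits no $(k-n+1)$-fold monoidal structure.
\end{corollary}

\begin{proof}
All the constructions in the proof of Theorem~\ref{deloop}(a) preserve
finiteness of object sets, so $B\V^{(n)}\simeq\BB\V^{(n-1)}$. This
space is connected. Hence $\Omega B\V^{(n)}\simeq B\V^{(n-1)}$ for
$n\ge2$, and $\Omega^nB\V^{(n)}\simeq\Omega\BB\V$. By
Lemma~\ref{strict}, a $(k-n+1)$-fold monoidal structure on $\V^{(n)}$
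would make $\Omega\BB\V$ a $(k+1)$-fold loop space. For the category
in question this space is $X$, which is not one.
\end{proof}

Some restriction on the enriched $n$-categories is needed here. For
$n\ge2$ the category of all $\V$-$n$-categories has coproducts, formed
with empty hom-categories, and so it is symmetric monoidal. We do not
know whether the count $k-n$ is also optimal for the
$\V$-$n$-categories that are nonempty at every level. Our method would
require the nonempty $\V$-categories to form a nearly closed category
in their turn.

We also do not know whether $\V^\sharp$ can be chosen closed, rather
than nearly closed. This asks which $k$-fold loop spaces are the
nerves of closed $k$-fold monoidal categories.

\end{document}
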